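\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\slack}{\mathrm{slack}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\title{Online Bin Packing with Known $T$:\\ Bounded Regret for Two Items per Bin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the number $T$ of items is known in advance, online bin packing with independent item sizes admits $O(\sqrt T)$ regret against the hindsight optimum. We show that if a bin holds at most two items, the expected regret can be bounded by an \emph{absolute constant}. This covers every distribution on $(1/3,1]$, and every distribution on $(0,1]$ in the matching model that underlies the classical average-case theory. The distribution is unknown and may be continuous, degenerate or dependent on $T$; the constant does not depend on it. The same algorithm has polylogarithmic regret when an arbitrary list arrives in random order. The threshold $1/3$ is sharp: the minimax regret over distributions on $(a,1]$ is $O(1)$ for $a\ge 1/3$ and $\Theta(\sqrt T)$ for $a<1/3$. The algorithm uses a Lipschitz envelope to open bins that remain optimal under all small corrections of its forecast. It then steers the remaining errors away from the optimal dual solution, which we prove to be isolated uniformly over all distributions.
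\end{abstract}

\section{Introduction}

In online bin packing, items arrive one by one, and each is placed at once and for good into a bin of unit capacity. The average-case theory has two standard inputs: independent samples from an unknown distribution (the \emph{stochastic model}), and an arbitrary list in uniformly random order (the \emph{random permutation model}). An algorithm is judged by its \emph{regret}, the number of bins it uses beyond the optimal packing of the same items.

Liu and Li \cite{LL} proved that knowledge of the horizon $T$ yields regret $O(\sqrt T)$ in both models. We ask how much this knowledge is really worth. The optimum itself fluctuates on the scale $\sqrt T$, so one might expect $\sqrt T$ to be the limit for a guarantee that holds for all distributions. This is so once three items fit in a bin. With two items per bin, the regret is bounded. Table~\ref{tab} compares our bounds with earlier ones.

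\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c}
\toprule
 & Regret & Input & Remarks\\ \hline
\cite{Shor} & $\Omega(\sqrt{T\log T})$ & Unif$[0,1]$ & Unknown $T$\\
\cite{Shor,Asg} & $O(\sqrt T)$ & Unif$[0,1]$ & Known $T$\\
\cite{CJK,GR} & $O(B\sqrt T)$ & Integer sizes & Capacity $B$; unknown $T$\\
\cite{BF} & Constant depending on $F$ & Finite support & Known $T$ and distribution $F$\\
\cite{RT} & $O(\sqrt T\log^{3/4}T)$ & General & Unknown $T$\\
\cite{LL} & $O(\sqrt T)$ & General; random perm. & Known $T$\\ \hline
Theorem~\ref{thm:iid} & $O(1)$ & General & Known $T$; two items per bin\\
Theorem~\ref{thm:perm} & $O(\log^7T)$ & Random perm. & Known $T$; two items per bin\\
Theorem~\ref{thm:lower} & $\Omega(\sqrt T)$ & Four sizes & Known $T$; three items per bin\\
\bottomrule
\end{tabular}
\caption{Regret bounds for average-case online bin packing}\label{tab}
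\end{table}

\textbf{Uniform distribution.} The classical analyses of Unif$[0,1]$ go through a matching model, in which a bin holds at most two items \cite{KLM,Shor}. Shor's lower bound for unknown $T$ applies to this model too. Our result shows that revealing $T$ lowers its regret from $\Omega(\sqrt{T\log T})$ to a constant.

\textbf{Finite support.} Banerjee and Freund \cite{BF} obtain regret independent of $T$ for a known distribution with finite support, following related results in online allocation \cite{AG,VB}. Their constant depends on the distribution, and their bound does not cover continuous sizes. For the online knapsack and multisecretary problems, continuous types force logarithmic regret \cite{Lueker,Bray}; see \cite{Zhang} for the role of degeneracy. Our problem has a continuum of types and of constraints, and we assume no nondegeneracy.

\textbf{General distributions.} The algorithms of Rhee and Talagrand \cite{RT} and of Liu and Li \cite{LL} use a packing of past items as a system of slots for future items. We keep this idea, together with geometric phases and the slot rule of \cite{LL}. Our phases shrink toward the horizon, and the slots are chosen quite differently.

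\subsection{Our Contribution}

\begin{itemize}
\item \emph{Bounded regret.} With two items per bin, one algorithm has expected regret at most an absolute constant for all $T$ and all distributions. To our knowledge, the best previous bound valid for all distributions on $(1/3,1]$ was $O(\sqrt T)$.
\item \emph{Random permutations.} For every list, the regret of this algorithm is polylogarithmic in an \emph{isolation radius} of the list, which is at most $T$. For independent samples, we show that this radius has a polynomial tail, uniformly in $T$ and in the distribution.
\item \emph{A sharp threshold.} Allowing sizes slightly below $1/3$ raises the minimax regret to $\Theta(\sqrt T)$.
\end{itemize}

We do not determine the regret for Unif$[0,1]$ when bins may hold any number of items. Our constants are very large, and we make no attempt to reduce them.

\subsection{Other Literature}

Competitive ratios under stochastic inputs are studied in \cite{ADKS,Prophet}; such guarantees do not address bounded regret. Kanoria \cite{Kan} studies the related problem of dynamic two-sided matching on a line, with matching distance as the cost. Lemma~\ref{lem:overflow} is a form of the staircase argument for up-right matching \cite{KLM,Shor}. Proposition~\ref{prop:iso} is in the spirit of the isolation lemma \cite{MVV}; near-optimizers of Gaussian processes are studied in \cite{Ota}.

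Section~\ref{sec:alg} gives the algorithm and a bound that holds on every sample path. Sections~\ref{sec:perm} and~\ref{sec:iid} treat the two input models. Section~\ref{sec:lower} proves the lower bound.

\section{Model Setup and Algorithm}\label{sec:alg}

There are $T$ items with sizes in $(0,1]$, and $T$ is known. If algorithm $\pi$ uses $N^\pi$ bins, its regret is $\Reg=N^\pi-\OPT$. Until Section~\ref{sec:lower}, a bin holds at most two items, both for $\pi$ and for $\OPT$. This is automatic if all sizes exceed $1/3$. We assume $T\ge20$. The letters $c$ and $C$ denote positive absolute constants that may change from line to line.

\subsection{Cuts and Templates}

Give each item an independent uniform label. Rank the items $1,\dots,T$ by increasing size, breaking ties by label. A \emph{threshold} is a number $z\in\{0,\dots,T\}$, and an \emph{interval} is a set $(z,z']$ of consecutive ranks, with endpoints $z,z'$.

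An item is \emph{small} if its size is at most $1/2$, and \emph{large} otherwise. The \emph{walk order} lists the items by decreasing distance of their size from $1/2$. Small items appear in increasing rank, large items in decreasing rank, and at equal distance small items come first. A small and a large item fit together exactly when the small one comes first.

A \emph{cut} is a number $\theta\in\{0,\dots,T\}$. The first $\theta$ items in walk order are \emph{outer}, and the others are \emph{inner}. Let $z^-(\theta)$ be the number of outer small items and $T-z^+(\theta)$ the number of outer large items. We call $z^\pm(\theta)$ the thresholds of $\theta$. The inner items form the interval $(z^-,z^+]$.

A \emph{measure} is a real vector indexed by the items. Products and inequalities are taken itemwise, and $\one$ is the counting measure. For a measure $\nu$ put
\begin{gather*}
W_\nu(\theta)=\nu(\text{outer small items})-\nu(\text{outer large items}),\\
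f_\theta(\nu)=\tfrac12\big(\nu(z^-,T]+\nu(z^+,T]\big)=\tfrac12\big(\nu(0,T]-W_\nu(\theta)\big),\qquad \Phi(\nu)=\max_\theta f_\theta(\nu).
\end{gather*}
Thus $f_\theta$ prices outer large, inner and outer small items at $1$, $1/2$ and $0$. An outer large item fits only with an outer small item, so no bin has price above $1$. Hence $\OPT\ge\Phi(\one)$. Let $\theta^*$ be the first minimizer of $W_{\one}$, and set
\[
B(\theta)=W_{\one}(\theta)-W_{\one}(\theta^*),\qquad\text{so that}\qquad f_\theta(\one)=\Phi(\one)-B(\theta)/2 .
\]

A \emph{template} is a feasible bin made of one or two \emph{slots}. Each slot is a copy of an item and can receive any item of equal or lower rank.

\begin{lemma}\label{lem:round}
For every $\nu\ge0$ there is a random list of $b$ templates, with slot counting measure $S$, such that $\E b=\Phi(\nu)$, $b\le\Phi(\nu)+1$, $\E S=\nu$, and $|S(I)-\nu(I)|\le5$ for every interval $I$.
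\end{lemma}
\begin{proof}
Lay out the small mass of $\nu$ in walk order on $[0,p)$, and the large mass on $[0,q)$. Let $h=-\min W_\nu$, so $\Phi(\nu)=(p+q+h)/2$. Associate a template with each $w\in[0,\Phi(\nu))$:
\begin{itemize}
\item for $w<h$, the large item at $w$ alone;
\item for $h\le w<q$, the large item at $w$ and the small item at $w-h$, which fit because $W_\nu\ge-h$;
\item for $w\ge q$, two copies of the small item at $q-h+2(w-q)$.
\end{itemize}
Take the templates with $w\in\omega+\mathbb Z$, where $\omega$ is uniform on $[0,1)$. In each of the three ranges, the slot ranks are monotone in $w$. The errors on an interval are therefore at most $1$, $2$ and $2$.
\end{proof}

The next lemma is where the two-item structure is essential. From a forecast $D$ it extracts a part $Y$ that can be packed separately at no loss, whatever small correction $\sigma$ the forecast later receives. Write $\Lambda[\theta,\theta']$ for the $\Lambda$-mass between two cuts.

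\begin{lemma}[Safe commitment]\label{lem:commit}
Let $0<\gamma<1$, let $D$ and $\Lambda\ge0$ be measures, and put
\[
y(\theta)=\max_{\theta'}\big\{\gamma\big(W_D(\theta)-W_D(\theta')\big)-\Lambda[\theta,\theta']\big\}\ge0 .
\]
Define $Y$ by $W_Y=y-y(0)$. Then $|Y-\gamma D|\le\Lambda$. If $|\sigma|\le\Lambda$, then $y$ vanishes at every minimizer of $W_{D-Y+\sigma}$.
\end{lemma}
\begin{proof}
Between cuts $\theta,\theta'$, the function $y-\gamma W_D$ changes by at most $\Lambda[\theta,\theta']$. This gives the first claim. Suppose $y(\theta)>0$, and let $\theta'$ attain the maximum. Then $\Delta=W_D(\theta)-W_D(\theta')>0$, and $W_Y(\theta)-W_Y(\theta')\le y(\theta)=\gamma\Delta-\Lambda[\theta,\theta']$. Hence $W_{D-Y+\sigma}(\theta)-W_{D-Y+\sigma}(\theta')\ge(1-\gamma)\Delta>0$.
\end{proof}

\subsection{The Algorithm}

In each phase the algorithm commits about half of its remaining forecast. It then corrects the forecast as far as Lemma~\ref{lem:commit} permits. The local fluctuations that cannot be corrected would cause a loss in every phase. They matter only at the thresholds of $\theta^*$, where two things can go wrong: a slot just above a threshold stays empty, or an item just below it finds no slot on its own side. We therefore locate candidates for $\theta^*$, called pins. We open no new slots near their thresholds, and we prepare spare slots just below them in an earlier phase.

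\paragraph{Phases.} The first $\lfloor T/20\rfloor$ items form the \emph{sample}; let $\mu$ be the uniform probability measure on it. Put
\[
J=\lfloor\log_2T\rfloor,\qquad \nu_j=2^{-j}T\mu,\qquad a_j=\min\{j,J+1-j\},\qquad r_j=a_j^{-20}.
\]
Phase $j\in\{1,\dots,J\}$ consists of the times $T(1-2^{1-j})<t\le T(1-2^{-j})$, and $P_j$ is the counting measure of its items. Thus $\nu_j$ is a forecast of $P_j$. Phase $1$ contains the sample, and at most two items arrive after phase $J$.

\paragraph{Tolerances.} For an item $u$, let $d_j(u)$ be the $\nu_j$-mass of the items of its type (small or large) that come at or after $u$ in walk order. With $\eta_0=1/3000$, set
\[
\eta_j(u)=\eta_0\big(a_j^{-2}+d_j(u)^{-1/20}\,\mathbb I\{d_j(u)\ge1\}\big),\qquad \Lambda_j=\sum_{i=j}^J\eta_i\nu_i .
\]
Since $d_j(u)$ halves in each phase, $\sum_{j}\eta_j(u)\le1/80$. The second term of $\eta_j$ is needed when $\theta^*$ has few inner items.

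\paragraph{Pins.} Fix a large absolute constant $s_0$, and then an absolute constant $a_0$ that is large in terms of $s_0$. Phase $j$ is \emph{active} if $a_j\ge a_0$. Its pins are computed at the end of phase $i(j)=j-\lfloor\sqrt{a_j}\rfloor$. Inactive phases have no pins.

\begin{definition}
Let $j$ be active, and let $W'$ be the walk of the counting measure of the items seen by the end of phase $i(j)$. Two cuts are \emph{neighbors} if the small items between them, or the large items between them, have $\nu_j$-mass less than $a_j^9$. A cut $\theta$ is a \emph{pin} if it minimizes $(W'(\theta),\theta)$ lexicographically among its neighbors.

Let $s$ be the $\nu_j$-mass of the inner items of a pin. If $s\ge s_0$, the pin is \emph{wide} and has parameter $m=\min\{a_j,s^{1/40}\}$. Otherwise it is \emph{narrow} and has parameter $m=a_j$.
\end{definition}

\paragraph{Trimming and spares.} To \emph{trim} a measure at a pin, remove on each side of the pin, in walk order, the nearest $m^5$ units of small mass and the nearest $m^5$ units of large mass. Where less is available, remove all of it.

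The \emph{spare measure} $Z_j$ is a sum over the thresholds $z^-$ of all pins of phase $j$ and the thresholds $z^+$ of its wide pins. Threshold $z$ contributes $(m^6/r_j)\nu_j$, restricted to the ranks $u\le z$ with $r_j<\nu_j(u-1,z]\le2r_j$.

\begin{algorithm}[ht]
\caption{Commit and Correct}\label{alg}
\begin{algorithmic}[1]
\State Put each sample item in its own bin. Set $D_1=\nu_0$, $Q_0=0$, $\kappa_0=1$.
\For{$j=1,\dots,J$}
\State Obtain $y_j,Y_j$ from Lemma~\ref{lem:commit} with $D_j,\Lambda_j$, taking $\gamma=0.525$ if $j=1$ and $\gamma=1/2$ otherwise.
\State Trim $Y_j$ at all pins of phase $j$. Write the result as $\kappa_jY_j$, where $0\le\kappa_j\le1$.
\State Open the $b_j$ templates given by Lemma~\ref{lem:round} for $\kappa_jY_j$. Let $S_j$ be their slot measure.
\State Put each arriving item in the lowest free slot, old or new, that can receive it.
\Statex \hspace{\algorithmicindent}If there is none, the item \emph{overflows} into a bin of its own.
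\State Compute the pins of all active phases $l$ with $i(l)=j$. Let $Z_j^+$ be the sum of their $Z_l$.
\State Compute $\sigma_j$ from \eqref{eq:sigma}. Set $D_{j+1}=D_j-Y_j+\sigma_j$ and $Q_j=\nu_j-D_{j+1}$.
\EndFor
\State Put each remaining item in its own bin.
\end{algorithmic}
\end{algorithm}

\paragraph{Correction.} After phase $j$, define the imbalance $G_j$ and the available tolerance $\lambda_j$ by
\[
G_j=(S_j-\kappa_jY_j)+(\kappa_{j-1}-\kappa_j)Q_{j-1}+\kappa_j\nu_j+Z_j-Z_j^+-P_j,\qquad \lambda_j=\kappa_j\eta_j\nu_j .
\]
The part of the imbalance that cannot be corrected is
\[
e_j(z)=\max\Big\{\max_{z'\ge z}\,(G_j-\lambda_j)(z,z'],\ \max_{z'\le z}\,(-G_j-\lambda_j)(z',z]\Big\}\ge0 .
\]
The function $e_j(z)-G_j(z,T]$ is the maximum over $z'$ of $-G_j(z',T]$ minus the $\lambda_j$-mass between $z$ and $z'$. Its increments are therefore bounded by $\lambda_j$. So there is a measure $\sigma_j$ with
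\begin{equation}\label{eq:sigma}
|\sigma_j|\le\eta_j\nu_j,\qquad e_j(z)=e_j(T)+(G_j+\kappa_j\sigma_j)(z,T]\quad\text{for all }z .
\end{equation}
All these measures are supported on items already seen, and only the relative order of those items is used.

\subsection{A Pathwise Analysis of the Packing Dynamic}

\begin{lemma}\label{lem:band}
For all $j$ we have $0\le Q_j\le\nu_j/10$ and $0.8\nu_j\le Y_j\le1.1\nu_j$.
\end{lemma}
\begin{proof}
We have $|D_{j+1}-(1-\gamma)D_j|\le2\Lambda_j$. On the sample, $\sum_j\Lambda_j/\nu_j\le2\sum_j\eta_j\le1/40$. Induction gives $|D_{j+1}/\nu_j-0.95|\le0.05$. Both claims follow, using $|Y_j-\gamma D_j|\le\Lambda_j\le\nu_j/40$.
\end{proof}

Phase $1$ is inactive, so each sample item has at least $0.8\cdot10-5=3$ slots of its own rank. By Hall's theorem, the sample items can be assigned such slots in distinct templates. We identify their bins with these templates. Algorithm~\ref{alg} is thus a valid online algorithm, and the sample also obeys the rule in line~6.

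\begin{lemma}\label{lem:overflow}
There are thresholds $z_1\le\dots\le z_J$ such that at most $\sum_j(P_j-S_j)(z_j,T]$ items overflow.
\end{lemma}
\begin{proof}
Put $z_{J+1}=T$. Let $z_j$ be the largest rank not exceeding $z_{j+1}$ that has a free slot at the end of phase $j$, or $0$ if there is none. Call an item or slot of phase $j$ \emph{high} if its rank exceeds $z_j$. An item of phase $j$ that is not high takes a slot of rank at most $z_j$. In particular, all overflowing items are high.

A high slot of phase $j$ has rank in $(z_i,z_{i+1}]$ for some $i\ge j$. It is therefore filled by the end of phase $i$, and the item that fills it must be high. So the number of high items is at least the number of high slots plus the overflow.
\end{proof}

Define $\slack_j(\theta)=b_j-f_\theta(S_j)\ge0$.

\begin{lemma}\label{lem:trim}
For every cut, $\slack_j(\theta)\le y_j(\theta)/2+a_j^5+6$. If $\theta$ is a pin of phase $j$, the expectation of $\slack_j(\theta)$ over the rounding in that phase is at most $y_j(\theta)/2$.
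\end{lemma}
\begin{proof}
Trim one side of one pin $\theta_0$ at a time, and track the function $y$, which is the walk of the current measure plus a constant. Keep $y(\theta_0)$ fixed. Let $\theta$ lie on the trimmed side, with small mass $p$ and large mass $q$ between $\theta_0$ and $\theta$. Then $y(\theta)-y(\theta_0)$ changes from $\pm(p-q)$ to $\pm\big((p-m^5)^+-(q-m^5)^+\big)$.

The new value of $y(\theta)$ lies between the old one and $y(\theta_0)$. It differs from the old one by at most $m^5$, and not at all at or beyond the next pin. The final function $y'$ therefore satisfies $0\le y'\le y_j+2a_j^5$ and equals $y_j$ at the pins. Since $\Phi(\kappa_jY_j)-f_\theta(\kappa_jY_j)\le y'(\theta)/2$, Lemma~\ref{lem:round} gives both claims.
\end{proof}

\begin{proposition}\label{prop:path}
Let $\err_j(\theta)=\slack_j(\theta)+\frac12\big(e_j(z^-(\theta))+e_j(z^+(\theta))\big)$. There is a cut $\tilde\theta$ with $y_j(\tilde\theta)=0$ for all $j$, and
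\[
N^\pi-\Phi(\one)\le3+\sum_{j=1}^J\err_j(\tilde\theta)-\tfrac12B(\tilde\theta).
\]
\end{proposition}
\begin{proof}
Put $F_j=D_j+\sum_{i\ge j}\sigma_i$, so that $F_j=F_{j+1}+Y_j$. Let $\tilde\theta$ minimize $W_{F_{J+1}}$. If $\tilde\theta$ minimizes $W_{F_{j+1}}$, then Lemma~\ref{lem:commit} with $\sigma=\sum_{i\ge j}\sigma_i$ gives $y_j(\tilde\theta)=0$. So $\tilde\theta$ minimizes $W_{Y_j}$, and hence $W_{F_j}$. Backward induction proves the first claim.

The supply carried past phase $j$ is $H_j=\kappa_jQ_j+\sum_{l:\,i(l)\le j<l}Z_l\ge0$. Here $H_0=0$, and $H_J$ has mass less than $1$. From $Q_j=Q_{j-1}+Y_j-\nu_j-\sigma_j$ we get $S_j+H_{j-1}-H_j-P_j=G_j+\kappa_j\sigma_j$. By \eqref{eq:sigma},
\begin{equation}\label{eq:balance}
(S_j-P_j)(z,T]=e_j(z)-e_j(T)+(H_j-H_{j-1})(z,T].
\end{equation}
For nondecreasing $z_j$ we have $\sum_j(H_j-H_{j-1})(z_j,T]\ge0$. So by Lemma~\ref{lem:overflow}, at most $\sum_je_j(T)$ items overflow. Summing \eqref{eq:balance} at the two thresholds of $\tilde\theta$ gives
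\[
\sum_jb_j\le f_{\tilde\theta}(\one)+1+\sum_j\err_j(\tilde\theta)-\sum_je_j(T).
\]
Add the overflow and the last two items.
\end{proof}

\section{Analysis for Random Permutation Model}\label{sec:perm}

In this section the labelled items are fixed, and they arrive in uniformly random order. Thus $B$ and $\theta^*$ are deterministic.

\begin{definition}[Isolation radius]
Let $L$ be the least positive integer such that $B(\theta)\ge|\theta-\theta^*|^{1/20}$ whenever $|\theta-\theta^*|>L$. Clearly $L\le T$.
\end{definition}

Far from $\theta^*$, the term $B$ in Proposition~\ref{prop:path} pays for a crude bound on the errors. Near $\theta^*$, the pins make the errors summable.

\subsection{A Bound at Every Cut}

Let $V_j(\theta)\ge0$ be the maximum of $|P_j(I)-\nu_j(I)|-\nu_j(I)^{2/3}$ over intervals $I$ with an endpoint within $2^j$ ranks of a threshold of $\theta$. We use Bernstein's inequality for sampling without replacement \cite{Hoe}: a sum of terms in $[0,20]$ with mean $q$ deviates by $t$ with probability at most $2\exp(-ct^2/(q+t))$.

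\begin{lemma}\label{lem:V}
For every $j$, $\theta$ and $v\ge0$, we have $\prob(V_j(\theta)>v)\le Ce^{-c\sqrt v}$.
\end{lemma}
\begin{proof}
Starting at a threshold $z$ of $\theta$, divide the ranks into blocks of length $2^j$. An interval in the definition is sandwiched between two unions of consecutive blocks that differ by at most two blocks. For each $q$, only $O(1)$ unions of $q$ blocks arise.

On such a union, $P_j$ and $\nu_j$ have means $q+O(1)$. Each deviates by more than $(q^{2/3}+v)/10$ with probability at most $2\exp(-c(q^{1/3}+\sqrt v))$. If no such deviation occurs, then $V_j(\theta)\le v+C$. Sum over $q$.
\end{proof}

Let $R_j=(1-\kappa_j)\nu_j$. Lemmas~\ref{lem:round} and~\ref{lem:band} give, for every interval $I$,
\begin{align}
(G_j-\lambda_j)(I)&\le5+\big(\nu_j-P_j-\eta_j\nu_j-\tfrac12R_j+Z_j\big)(I),\label{eq:up}\\
(-G_j-\lambda_j)(I)&\le5+\big(P_j-\nu_j-\eta_j\nu_j+2R_j+R_{j-1}+Z_j^+-Z_j\big)(I).\label{eq:down}
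\end{align}
Write $x=\nu_j(I)$, and measure distances by $\nu_j$-mass. We record two facts.

\begin{enumerate}
\item[(F1)] In an active phase, thresholds of distinct pins are at distance at least $a_j^9$, and each sample item has mass at most $r_j/2$. A pin contributes at most $5m^5$ to $R_j$, and at most $2m^6$ per threshold to $Z_j$. These contributions lie within distance $2a_j^5$ of its thresholds. Hence at most $2+x/a_j^9$ pins contribute on $I$. If an endpoint of $I$ is within distance $1$ of a threshold of some pin, at most $2x/a_j^9$ \emph{other} pins contribute.
\item[(F2)] At most two active phases $l$ have $i(l)=j$. Each satisfies $a_j\le2a_l$ and $Z_l\le2a_l^{26}2^{-\lfloor\sqrt{a_l}\rfloor}\nu_j$. As $a_0$ is large, $Z_j^+\le\eta_j\nu_j/8$.
\end{enumerate}
Apply (F1) to phases $j$ and $j-1$. The resulting terms proportional to $x$ are $O(x/a_j^3)$, and they occur only if $a_j\ge a_0-1$. Together with $Z_j^+(I)$, they are absorbed by $\frac14\eta_j\nu_j(I)$.

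\begin{lemma}\label{lem:crude}
If $y_j(\theta)=0$ and $|\theta-\theta'|\le2^j$, then $\err_j(\theta)\le V_j(\theta')+Ca_j^6$.
\end{lemma}
\begin{proof}
Let $I$ have an endpoint at a threshold of $\theta$. By (F1) and (F2), both \eqref{eq:up} and \eqref{eq:down} are at most $V_j(\theta')+Ca_j^6+x^{2/3}-\frac34\eta_0x/a_j^2$. The last two terms sum to at most $Ca_j^4$. Lemma~\ref{lem:trim} bounds the slack.
\end{proof}

\subsection{A Bound Near the Optimal Cut}

Put $\ell_j=\lfloor2^jr_j/10\rfloor$. For an active phase $j$, let $\cG_j$ be the event that the following hold for both thresholds $z$ of $\theta^*$.
\begin{enumerate}
\item[(i)] Every interval $I$ with endpoint $z$ has $\nu_j(I)\le2^{1-j}\max\{|I|,\ell_j\}$. If $|I|\ge\ell_j$, then also $\nu_j(I)\ge2^{-1-j}|I|$.
\item[(ii)] No item of phase $j$ lies within $100\ell_j$ ranks of $z$.
\item[(iii)] Fewer than $\ell_j^{1/20}$ items within $6\cdot2^ja_j^9$ ranks of $z$ arrive after phase $i(j)$.
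\end{enumerate}

\begin{lemma}\label{lem:pin}
We have $\prob(\cG_j^c)\le Ca_j^{-20}$. If $\cG_j$ holds and $L\le\ell_j$, then phase $j$ has a pin $\hat\theta_j$ with $|\hat\theta_j-\theta^*|\le\ell_j$.
\end{lemma}
\begin{proof}
By Bernstein's inequality, (i) fails with probability at most $Ce^{-c\ell_j}$. By Markov's inequality, (ii) and (iii) fail with probabilities at most $Cr_j$ and $Ca_j^92^{\sqrt{a_j}}\ell_j^{-1/20}$. Since $j\ge a_j$, the first claim follows.

Let $\hat\theta_j$ minimize $(W'(\theta),\theta)$ over $|\theta-\theta^*|\le\ell_j$. It suffices to show that $W'(\theta)>W'(\theta^*)$ for each neighbor $\theta$ of $\hat\theta_j$ outside this range. Split the items between $\theta^*$ and $\theta$ by type into intervals $U$ and $N$, with $B(\theta)=|U|-|N|\ge\ell_j^{1/20}$. One of them has mass at most $a_j^9+r_j$. So (i) gives $|N|\le K:=3\cdot2^ja_j^9$.

Let $U'$ consist of the $\min\{|U|,2K\}$ items of $U$ nearest to $\theta^*$. Then $|U'|-|N|\ge\ell_j^{1/20}$. By (iii), fewer than $\ell_j^{1/20}$ items of $U'$ are unseen at the end of phase $i(j)$. Hence $W'(\theta)>W'(\theta^*)$.
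\end{proof}

Let $N_*$ be the set of inner items of $\theta^*$.

\begin{lemma}\label{lem:near}
Suppose that phases $j-1$ and $j$ are active, $L\le\ell_{j-1}$, and $\cG_{j-1}\cap\cG_j$ holds. Let $m$ and $m'$ be the parameters of $\hat\theta_j$ and $\hat\theta_{j-1}$. Put $m_*=\min\{m,m'\}$ and $V=V_j(\theta^*)$. If $|\theta-\theta^*|\le\ell_j$, then
\[
e_j(z^\pm(\theta))\le7r_j+(V-m_*)^++\mathbb I\{\hat\theta_j\text{ is narrow}\}\,\big(P_j(N_*)+\nu_j(N_*)\big).
\]
\end{lemma}
\begin{proof}
Write $r=r_j$ and $z^\pm=z^\pm(\theta)$, and let $s$ be the inner mass of $\hat\theta_j$. Note that $\ell_{j-1}\le\ell_j$. By (i), the thresholds of $\theta$, $\hat\theta_j$ and $\hat\theta_{j-1}$ are within distance $r/5$ of the corresponding thresholds of $\theta^*$.

If $\hat\theta_j$ is wide, then $\hat\theta_{j-1}$ has inner $\nu_{j-1}$-mass within $1$ of $2s$, and is wide too. So $m'\le2m$ in all cases. Also $m_*\ge s_0^{1/40}$, which is as large as we wish. Since $B(T)\ge0$, at least half of $N_*$ is small. By (i), in the wide case the inner small items of $\theta$ have mass at least $s/6>m^5$.

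Let $I$ have endpoint $z^-$ or $z^+$, and put $x=\nu_j(I)$. Items of $I$ have $d_j\le s+x+1$, and the items with $d_j<1$ have total mass below $2$. Hence
\[
\eta_j\nu_j(I)\ge\eta_0\max\big\{x/a_j^2,\ (x-2)(s+x+1)^{-1/20}\big\}.
\]
We spend this tolerance in \eqref{eq:up} and \eqref{eq:down} in three parts.
\begin{itemize}
\item One quarter absorbs $Z_j^+$ and all pins other than $\hat\theta_j$ and $\hat\theta_{j-1}$, by (F1) and (F2).
\item One half gives $x^{2/3}-\frac12\eta_j\nu_j(I)\le C_1m^4$, where $C_1$ depends only on $\eta_0$. If $m=a_j$, use the first term of the maximum. Otherwise use the second, separately for $x\le s$ and $x>s$.
\item If $\hat\theta_j$ is wide and $x\ge s-1$, the last quarter exceeds $2s^{6/40}\ge2m^6$.
\end{itemize}
Now let $I=(z,z']$, where $z=z^+$, or $z=z^-$ and $\hat\theta_j$ is wide. The only spares of $\hat\theta_j$ that $I$ can meet are those of its upper threshold, when $z=z^-$ and $x\ge s-1$. The last quarter absorbs them.
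\begin{itemize}
\item If $x\le m_*^5/4$, then $I$ is trimmed completely in both phases, and $Z_j(I)=0$. So $G_j(I)\le0$.
\item If $m_*^5/4<x\le m^5/2$, then $R_j(I)=x$. So \eqref{eq:up} is at most $5+V+x^{2/3}-x/2\le V-m_*$.
\item If $x>m^5/2$, then $R_j(I)\ge m^5/2-1$. So \eqref{eq:up} is at most $6+V+C_1m^4-m^5/4\le V-m_*$.
\end{itemize}
Next let $I=(z',z]$, where $z=z^-$, or $z=z^+$ and $\hat\theta_j$ is wide.
\begin{itemize}
\item If $x\le3r$, then (i) and (ii) give $P_j(I)=0$. So $-G_j(I)\le(Y_j+Q_{j-1}+Z_j^+)(I)\le6r$.
\item If $x>3r$, then $I$ contains all spares of the corresponding threshold of $\hat\theta_j$, and their mass is at least $m^6/2$. So \eqref{eq:down} is at most $5+V+C_1m^4+10m^5+5(2m)^5-m^6/2\le V-m_*$.
\end{itemize}
This proves the lemma for a wide pin.

For a narrow pin, it remains to treat intervals going up from $z^-$ or down from $z^+$. Each consists of a part of $N=(z^-,z^+]$ and possibly an interval already treated. Since $a_0$ is large in terms of $s_0$, the interval $N$ is trimmed completely in phase $j$, and $Z_j(N)=0$. The total variation of $G_j$ on $N$ is thus at most $P_j(N)+\nu_j(N)\le P_j(N_*)+\nu_j(N_*)+r$.
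\end{proof}

\subsection{Regret Analysis}

\begin{theorem}[Upper bound for random permutation model]\label{thm:perm}
With at most two items per bin, Algorithm~\ref{alg} satisfies $\E[N^\pi]\le\Phi(\one)+C\log^7(2L)$ for every labelled list. In particular, $\E[\Reg]\le C\log^7T$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:path}, $N^\pi-\Phi(\one)\le3+\sum_j\xi_j$, where $\xi_j=\big(\err_j(\tilde\theta)-B(\tilde\theta)/(4j^2)\big)^+$. Choose $j_0\le C\log(2L)$ such that
\[
\lfloor2^j/(10j^{20})\rfloor\ge\max\{L,2^{j/2}\}\qquad\text{for all }j\ge j_0-1 .
\]
Call a cut \emph{near} for phase $j$ if its distance $d=|\theta-\theta^*|$ is at most $2^{j_0}$ when $j<j_0$, or at most $\ell_j$ when $j\ge j_0$. Otherwise call it \emph{far}.

\emph{Far cuts.} Here $d>\max\{L,2^{j/2}\}$. By Lemma~\ref{lem:crude}, if $\tilde\theta=\theta$ then
\[
\xi_j\le\Big(V_j(\theta)+C\log^6d-\frac{d^{1/20}}{16\log_2^2d}\Big)^+ .
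\]
By Lemma~\ref{lem:V}, the right side has expectation at most $Cd^{-2}$. Summing over far cuts gives $C2^{-j/2}$, which is summable in $j$.

\emph{Near cuts, $j<j_0$.} The maximum of $V_j$ over near cuts has expectation at most $Cj_0^2$. By Lemma~\ref{lem:crude}, these phases contribute at most $Cj_0^7$ in total.

\emph{Near cuts, $j\ge j_0$.} Put $V=V_j(\theta^*)$. Lemma~\ref{lem:crude} gives $\xi_j\le V+Ca_j^6$. This handles the $O(1)$ phases for which $j$ or $j-1$ is inactive. For the others, Cauchy--Schwarz and Lemma~\ref{lem:pin} show that failure of $\cG_{j-1}\cap\cG_j$ contributes at most $Ca_j^{-4}$.

Suppose that both events hold. The $Y_j$-mass between $\tilde\theta$ and $\hat\theta_j$ is at most $r_j$, and all of it is trimmed. As $y_j(\tilde\theta)=0$,
\[
\slack_j(\tilde\theta)=\slack_j(\hat\theta_j)\,\mathbb I\{y_j(\hat\theta_j)\le r_j\}.
\]
The random shift used in phase $j$ is independent of the arrival order and of $y_j$. By Lemma~\ref{lem:trim}, the slack contributes at most $r_j$ in expectation.

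It remains to average the bound of Lemma~\ref{lem:near}. Let $s_j=\nu_j(N_*)$, and let $\bar s_j=2^{-j}|N_*|$ be its mean.

Suppose $\bar s_j\le1$. Then $\E[P_j(N_*)+s_j]\le3\bar s_j$ and $\prob(s_j>1)\le\bar s_j$. If $s_j\le1$, both pins are narrow, so $m_*\ge a_j-1$. By Lemma~\ref{lem:V}, the expectation is at most $C(a_j^{-2}+\sqrt{\bar s_j})$.

Suppose $\bar s_j>1$. The bound is always at most $C(V+1)$, because a narrow pin forces $s_j\le s_0+1$. This suffices if $\bar s_j<4s_0$. Otherwise, $s_j\ge\bar s_j/2$ except with probability $Ce^{-c\bar s_j}$. In that case both pins are wide, and $m_*\ge\min\{a_j-1,(\bar s_j/4)^{1/40}\}$. So the expectation is at most $C(a_j^{-2}+1/\bar s_j)$.

Finally, $\sum_ja_j^{-2}\le4$ and $\bar s_j$ is a geometric sequence. These contributions therefore sum to a constant.
\end{proof}

\section{Analysis for Stochastic Model}\label{sec:iid}

For independent items, the walk $W_{\one}$ may have any drift, with arbitrarily many competing minima. The next result shows that sampling noise nevertheless isolates one of them, on a scale independent of $T$.

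\begin{proposition}[Uniform isolation]\label{prop:iso}
For $T$ independent items from any distribution, $\prob(L>x)\le Cx^{-1/5}$ for all $x\ge1$.
\end{proposition}
\begin{proof}
The law of a labelled item has no atoms. By the quantile transform in walk order, we may view the items as independent uniform points of $[0,1]$, whose type is a measurable function of position. Write $W(u)$ for the walk at position $u$, and let $\cN_h=\{u:W(u)\le\min W+h\}$. We show that for large $\ell$ and $h=\ell^{1/10}$,
\begin{equation}\label{eq:iso}
\prob(\text{more than $10\ell$ items lie between two points of }\cN_h)\le C\ell^{-1/5}.
\end{equation}
For large $d$ we have $(2d)^{1/20}\le(d/10)^{1/10}$. So summing \eqref{eq:iso} over $10\ell=x,2x,4x,\dots$ proves the proposition.

\emph{Step 1: a Poisson process.} Consider a unit-rate Poisson process on $[0,n]$, with types determined by position. Divide $[0,n]$ into blocks of length $\ell$, the last possibly shorter. A block is \emph{typical} if its count of each type is within $2\ell^{3/5}$ of the mean. Define the events
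\[
E_\ell=\{\operatorname{diam}\cN_h>3\ell\},\qquad E'_\ell=\{\text{an atypical block lies within distance $2\ell$ of }\cN_h\}.
\]
We modify configurations by adding $t$ independent points of one type to a block, or deleting $t$ uniformly chosen ones. This changes $W-\min W$ by at most $t$. Let $p$ be the Poisson mass function of the count, which changes from $N$ to $N'$. Suppose that $p(N)/p(N')\le\beta$ on an event $F$, and that the modification sends $F$ into $F'$. Given the count, the points are independent, so $\prob(F)\le\beta\,\prob(F')$.

Put $\ell_+=(3\ell)^{10}$. Suppose $E_{\ell_+}$ fails, that is, $\operatorname{diam}\cN_{3\ell}\le3\ell_+$, and let a block witness $E'_\ell$. Move its atypical count toward the mean by $\lfloor\ell^{3/5}\rfloor$. Each unit step multiplies $p$ by at least $1+\ell^{-2/5}$, so we may take $\beta=\exp(-c\ell^{1/5})$. In the new configuration, $\operatorname{diam}\cN_{2\ell}\le3\ell_+$, and the block is within distance $2\ell$ of $\cN_{2\ell}$. A given configuration has this property for at most $\ell_+$ blocks. Summing over blocks, types and directions,
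\[
\prob(E'_\ell)\le\prob(E_{\ell_+})+4\ell_+\exp(-c\ell^{1/5}).
\]

On $E_\ell\setminus E'_\ell$, let $K$ be the last full block with points of $\cN_h$ on both sides. Then $\cN_h$ has no point beyond the next block, and $K$ is typical. One type has mean at least $\ell/2$ in $K$. For an integer $t\in(h,\ell^{3/10}]$, add $t$ points to $K$ if this type is large, and delete $t$ if it is small. Each unit step changes $p$ by a factor $1+O(\ell^{-2/5})$, so we may take $\beta=C$.

This lowers the walk to the right of $K$ by $t$. All minimizers now lie in $K$ or in the next block. Moreover, the minimum to the left of $K$ exceeds the minimum to its right by an amount in $[t-h,t+h]$. A given configuration therefore arises from at most $2(2h+1)$ pairs $(K,t)$. Summing over these pairs gives $\prob(E_\ell\setminus E'_\ell)\le Ch\ell^{-3/10}=C\ell^{-1/5}$.

We have shown that $\prob(E_\ell\cup E'_\ell)\le C\ell^{-1/5}+\prob(E_{\ell_+})$. Since $E_\ell$ is empty for $\ell>n$, iteration gives $\prob(E_\ell\cup E'_\ell)\le C\ell^{-1/5}$. Outside this event, the convex hull of $\cN_h$ is covered by at most five typical blocks. This proves \eqref{eq:iso} for the Poisson process.

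\emph{Step 2: exactly $T$ points.} We may assume $\ell\le T$. Restricted to $[0,2/3]$ or to $[1/3,1]$, our process has density at most
\[
\max_k\prob(\mathrm{Poi}(T/3)=k)\big/\prob(\mathrm{Poi}(T)=T)\le C
\]
with respect to the Poisson process of rate $T$. Points of $\cN_h$ in either range are also within $h$ of the restricted minimum. So Step~1 handles pairs of points lying in one of these ranges.

There remain pairs $u<1/3$, $u'>2/3$ in $\cN_h$. Except with probability $Ce^{-cT}$, the count of each type in every subinterval of $[0,1]$ is within $T/100$ of its mean. Since $|W(u)-W(u')|\le h$, each type then occupies measure at least $0.15$ in $(u,u')$. So $(u,u')$ contains a subinterval $K$ with endpoints in $\frac1{100}\mathbb Z$ in which each type occupies measure at least $0.1$, and which holds at least $T/10$ points.

Fix one of the boundedly many such $K$, and condition on the points outside it. The types of the points inside are independent, and each type has probability at least $0.1$. The minima of $W$ on the two sides of $K$ differ by at most $h$. This confines a binomial variable to at most $2h+1$ values, which has probability at most $Ch/\sqrt T\le C\ell^{-2/5}$.
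\end{proof}

\begin{theorem}[Bounded regret for stochastic model]\label{thm:iid}
There is an absolute constant $C$ such that, with at most two items per bin, Algorithm~\ref{alg} satisfies
\[
\E[N^\pi]-\E[\OPT]\le C
\]
for every $T$ and every item size distribution on $(0,1]$. In particular, this holds for ordinary bin packing under every distribution on $(1/3,1]$.
\end{theorem}
\begin{proof}
Given the set of labelled items, their arrival order is uniform. Apply Theorem~\ref{thm:perm} conditionally, and note that $\E\log^7(2L)\le C$ by Proposition~\ref{prop:iso}.
\end{proof}

For Unif$[0,1]$, the walk $W_{\one}$ is a simple random walk, and $\E[-\min W_{\one}]=\sqrt{2T/\pi}+O(1)$. So with known $T$ and two items per bin, the optimal expected online cost is $T/2+\sqrt{T/(2\pi)}+O(1)$.

\section{Three Items per Bin and Discussions}\label{sec:lower}

We now drop the restriction on the number of items in a bin.

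\begin{theorem}[Lower bound]\label{thm:lower}
For every $0\le a<1/3$ and all large $T$, there is a distribution on four sizes in $(a,1]$ under which every online algorithm has $\E[\Reg]\ge c\sqrt T$. This holds even if the algorithm knows $T$ and the distribution.
\end{theorem}
\begin{proof}
Take $0<\epsilon<\min\{1/12,\,1/3-a\}$. The sizes $q=1/3-\epsilon$ and $p=1/3+\epsilon$ have probabilities $1/\sqrt T$ and $2/\sqrt T$. The sizes $1/3$ and $2/3$ share the rest equally. Price the sizes $(q,\,1/3,\,p,\,2/3)$ by
\[
g=(1/6,\,1/3,\,1/2,\,2/3)\qquad\text{or}\qquad g'=(0,\,0,\,1/2,\,1).
\]
In either case no feasible bin has price above $1$. Let $n_q,n_p$ be the counts of the rare sizes, and let $\Delta=n_{1/3}-n_{2/3}$.

If $n_p\ge n_q$ and $\Delta\ge n_q$, the bins $\{q,\frac13,p\}$, $\{\frac13,\frac23\}$, $\{p,p\}$ and $\{\frac13,\frac13,\frac13\}$ show that $\OPT$ is within $2$ of the total $g$-price. If $\Delta\le-n_q$, then $\OPT$ is within $1$ of the total $g'$-price.

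At time $t=\lfloor0.9T\rfloor$, let $k_1$ items of size $q$ share a bin with a $p$, and let $k_2$ be the number of other items of size $q$ seen. Let $k$ items of size $p$ arrive later. A bin containing $q$ has $g$-price at most $5/6$ unless it is $\{q,\frac13,p\}$. So in the first case $\Reg\ge(k_2-k)/18-2$. A bin containing both $p$ and $q$ has $g'$-price $1/2$. So in the second case $\Reg\ge k_1/4-1$.

With probability $1-o(1)$ we have $k_1+k_2\ge0.8\sqrt T$, $k\le0.3\sqrt T$ and $n_q\le1.1\sqrt T\le n_p$. By the central limit theorem, with probability at least $1/2$ the first $t$ items contribute at most $\sqrt T$ to $\Delta$ in absolute value. Given any such history, each of the events $\Delta\ge2\sqrt T$ and $\Delta\le-2\sqrt T$ has probability at least $c$. Choose the first if $k_2\ge k_1$, and the second otherwise. Then $\Reg\ge\sqrt T/180-2$ with probability at least $c/2-o(1)$, and $\Reg\ge0$ always.
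\end{proof}

Liu and Li \cite[Theorem 1]{LL} give expected regret $O(\sqrt T)$ for every distribution when $T$ is known. With Theorems~\ref{thm:iid} and~\ref{thm:lower}, the minimax regret over distributions on $(a,1]$ is therefore $O(1)$ for $a\ge1/3$ and $\Theta(\sqrt T)$ for $a<1/3$.

The example also shows what fails with three items. A tiny relative change in the frequent sizes changes the right bin for \emph{every} item of size $q$, so no commitment as in Lemma~\ref{lem:commit} exists. The hard distribution depends on $T$, and particular distributions may behave much better. The exact regret for Unif$[0,1]$ with unrestricted bins remains open, as does the question whether the logarithms in Theorem~\ref{thm:perm} are needed.

\end{document}
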